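\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cT{{\mathcal T}}
\def\Mod{{\rm Mod}}
\def\Cov{{\rm Cov}}
\def\TCh{{\rm TCh}}

\begin{document}

\title{The order of the powers of the Euler class of a mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be the Euler class of the mapping class group of a closed surface of genus $g$ with one marked point. For $n\geq g$ the class $E^n$ is nonzero and of finite order. We determine this order for $n\geq 2g-1$ and for all $g$ outside a set of density zero: its $p$-part is the largest power of $p$ which divides an integer between $2g$ and $2gp/(p-1)$. In every genus this formula is an upper bound and gives the right prime divisors. We also give an explicit integer which annihilates $E^g$. It shows that, contrary to a statement in the literature, $2g-1$ does not divide the order of $E^g$ when it is a prime greater than $3$.
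\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the torsion carried by the most basic characteristic class of a family of pointed surfaces. The mapping class group $\Gamma=\Gamma_{g,1}$ of a closed oriented surface of genus $g\geq 2$ with one marked point acts on the circle at infinity of the universal cover. The Euler class $E\in H^2(\Gamma;\Z)$ of this action is, up to sign, the class $\psi$ of the cotangent line on the moduli space of pointed curves. Rationally one knows exactly which of its powers survive: $E^g=0$ by a theorem of Looijenga \cite{Loo} (see also \cite{Ionel}), while $E^{g-1}\neq 0$ by a theorem of Faber \cite{Faber}. Integrally no power vanishes, because $\Gamma$ has torsion. Thus for $n\geq g$ the class $E^n$ has a finite order $o(g,n)>1$, and the problem is to compute it. The analogous problem for the top Chern class of the Hodge bundle over the moduli space of abelian varieties was studied by Ekedahl and van der Geer \cite{EvdG}, and there the answer is governed by Bernoulli numbers.

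The earlier results on $o(g,n)$ known to us are lower bounds. By restricting to finite cyclic subgroups, Jekel and Jim\'enez Rolland \cite{JJR1} showed that $4g(2g+1)$ divides $o(g,n)$. In \cite{JJR2} they state that $o(g,g)$ is a multiple of $4g(2g+1)(2g-1)$. In low genus the $p$-torsion of the high-dimensional cohomology of $\Gamma$ was computed, for odd $p$, by Lu \cite{Lu}. One cannot expect in general that finite subgroups suffice: Adem \cite{Adem} and Adem and Carlson \cite{AC} constructed groups whose high-dimensional cohomology has a larger exponent than their finite subgroups predict.

The answer that we find is expressed as follows. For a prime $p$ let
\begin{equation}\label{qp}
I_p(g)=\Big[\,2g,\ \frac{2gp}{p-1}\,\Big],\qquad
q_p(g)=\max\{p^e\mid p^e\ \text{divides an integer in}\ I_p(g)\}.
\end{equation}
One has $q_p(g)=1$ for $p>2g+1$, and we put $N(g)=\prod_p q_p(g)$. The main result (Theorem \ref{main} and Corollary \ref{density}) is the following.

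\medskip
\noindent\textbf{Theorem.}
{\em Let $g\geq 2$ and $n\geq 2g-1$.\newline
$(a)$ The order of $E^n$ does not depend on $n$. It divides $N(g)$ and has the same prime divisors as $N(g)$.\newline
$(b)$ The order of $E^n$ is equal to $N(g)$ for all $g$ outside a set which has $O(R^{3/4})$ elements less than $R$.}
\medskip

In particular the order is $\exp(g^{1/2+o(1)})$, in place of the polynomial lower bounds above, and for almost all $g$ it exceeds the least common multiple of the orders of the periodic mapping classes (Corollary \ref{growth}). The exceptional set in $(b)$ cannot be dispensed with: the formula fails for infinitely many $g$ (Example \ref{except}).

The integers of $I_p(g)$ enter as Euler characteristics, namely those of the surface with the fixed points of an automorphism of order $p$ removed. The upper bound follows from this by a transfer argument (\S\ref{upper}). For the lower bound one would like to have an automorphism of order $q_p(g)$ in genus $g$, and usually there is none. There is one in a larger genus, and we bring the information down to genus $g$ by adding handles in a rotationally symmetric way. This rests on a homological stability theorem for cyclic covers whose range is independent of $p$ (\S\ref{covers}). That the low-dimensional cohomology of moduli spaces of closed manifolds depends on the divisibility of the Euler characteristic was shown, by other methods, by Galatius and Randal-Williams \cite{GRW}.

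In the last part of the paper (\S\ref{threshold}) we turn to the threshold $n=g$. By following the integers through a version of Looijenga's argument we obtain an explicit annihilator of $\psi^g$ in the integral Chow ring (Theorem \ref{annih}). It implies that no prime strictly between $3g/2$ and $2g$ divides $o(g,g)$, so that the statement of \cite{JJR2} quoted above fails whenever $2g-1$ is a prime greater than $3$. We do not determine $o(g,n)$ exactly in the range $g\leq n<2g-1$, nor in the exceptional genera. In those cases our results give upper and lower bounds only.

\section{The Euler class and the cyclic subgroups. The upper bound}\label{upper}

In this section we collect the standard facts on $E$ and on the torsion of $\Gamma$, and we show that $N(g)$ annihilates the high powers of $E$. Throughout the paper $g\geq2$, and (co)homology has integer coefficients unless others are indicated.

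\subsection{The Euler class}

Let $\tilde\Gamma$ be the mapping class group of a surface of genus $g$ with one boundary circle. The class $E$ is that of the central extension
\[
1\to \Z\to\tilde\Gamma\to\Gamma\to 1
\]
whose kernel is generated by the boundary Dehn twist (see \cite{FM}, \S5.5). Up to a sign, which plays no role here, it is the Euler class of the vertical tangent bundle along the section in the universal bundle of pointed surfaces.

The group $\Gamma$ acts properly on the Teichm\"uller space $\cT$ and on the universal curve over $\cT$. Every finite subgroup $H\subset\Gamma$ fixes a point of $\cT$ \cite{Ker}, and its fixed set $\cT^H$, the Teichm\"uller space of the quotient orbifold, is contractible. Since $H$ acts faithfully on the tangent line at the marked point, it is cyclic and $E$ restricts to a generator of $H^2(H)$. Hence
\begin{equation}\label{cyc}
|H|\ \ \text{divides the order of}\ E^n\ \text{for all}\ n\geq 1.
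\end{equation}

\begin{prop}\label{periodic}
The order of $E^n$ is independent of $n$ for $n\geq 2g-1$.
\end{prop}
\begin{proof}
The group $\tilde\Gamma$ is torsion-free of cohomological dimension $4g-2$ \cite{Harer}. The Gysin sequence $H^{j+1}(\tilde\Gamma)\to H^j(\Gamma)\to H^{j+2}(\Gamma)$ then shows that multiplication by $E$ is injective on $H^j(\Gamma)$ for $j\geq 4g-2$.
\end{proof}

We denote this common order by $o_\infty(g)$. It divides $o(g,n)$ for every $n\geq g$.

\subsection{The subgroups of prime order}

Let $P\subset\Gamma$ be of prime order $p$, realized as a group of automorphisms of a pointed curve. Let $m\geq1$ be its number of fixed points, let $h$ be the genus of the quotient, and let $F$ be the complement of the fixed points. The monodromies around the $m$ branch points are nonzero elements of $P$ with sum zero, so $m\geq 2$. With $k=2h-2+m$, the Riemann--Hurwitz formula reads
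\begin{equation}\label{RH}
-\chi(F)=2g-2+m=pk,\qquad 2g=2h+(p-1)k.
\end{equation}

\begin{lem}\label{interval}
$(i)$ For every subgroup $P\subset \Gamma$ of order $p$ one has $-\chi(F)\in I_p(g)$.

$(ii)$ Conversely, let $k$ be an integer such that $pk\in I_p(g)$ and $(p-1)k$ is even. Then the integers $h$ and $m$ defined by \eqref{RH} satisfy $h\geq 0$, $m\geq 2$, $k=2h-2+m$, and they come from a subgroup of order $p$ of $\Gamma$.
\end{lem}
\begin{proof}
By \eqref{RH}, the inequalities $m\geq2$ and $h\geq 0$ are equivalent to $pk\geq 2g$ and $k\leq 2g/(p-1)$ respectively. This gives $(i)$ and the numerical part of $(ii)$. If $p=2$ then $m$ is even. So in all cases there are $m$ nonzero elements of $\Z/p$ with sum zero. They are the local monodromies of a connected cyclic cover of a surface of genus $h$, and we mark one of its ramification points.
\end{proof}

The prime $2$ is slightly special. The integer $q_2(g)$ is the largest power of $2$ not exceeding $4g$. It is at least $8$, it is greater than $2g$, and it is the only one of its multiples which lies in $I_2(g)$. The corresponding $k=q_2(g)/2$ is even and greater than $g$, so that $m\geq4$.

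\subsection{The transfer}

Let $N(P)$ be the normalizer of $P$ in $\Gamma$. Since the finite subgroups of $\Gamma$ are cyclic, a theorem of Brown (\cite{Brown}, X.7.4) shows that for all large $j$ restriction gives an isomorphism
\begin{equation}\label{loc}
H^j(\Gamma;\Z_{(p)})\cong\prod_P H^j(N(P);\Z_{(p)}),
\end{equation}
where $P$ runs over the conjugacy classes of subgroups of order $p$. These groups are the $p$-primary parts of the corresponding integral cohomology groups, which are finite.

\begin{prop}\label{upperbound}
The order $o_\infty(g)$ divides $N(g)$ and has the same prime divisors.
\end{prop}
\begin{proof}
Fix $P$ of order $p$. Remove the fixed points of $P$ from the universal curve over $\cT^P$. This leaves an $N(P)$-equivariant bundle $\mathcal F\to\cT^P$ with fibre $F$. Since $\cT^P$ is contractible, the Borel constructions form a fibration $\mathcal F_{hN(P)}\to BN(P)$ with fibre $F$.

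The action of $N(P)$ on the manifold $\mathcal F$ is proper. The stabilizer of a point is a subgroup of a cyclic group containing $P$, and it does not itself contain $P$. So its order is prime to $p$. It follows that $H^j(\mathcal F_{hN(P)};\Z_{(p)})=0$ for $j>\dim\mathcal F$.

For a fibration whose fibre $F$ has the homotopy type of a finite complex, pullback followed by the Becker--Gottlieb transfer is multiplication by $\chi(F)$ \cite{BG}. Hence $\chi(F)$ annihilates $H^j(N(P);\Z_{(p)})$ for large $j$. By Lemma \ref{interval} $(i)$, the $p$-part of $\chi(F)$ divides $q_p(g)$. Thus \eqref{loc} and Proposition \ref{periodic} show that $o_\infty(g)$ divides $N(g)$.

If $q_p(g)>1$, then $\Gamma$ has a subgroup of order $p$ by Lemma \ref{interval} $(ii)$, and $p$ divides $o_\infty(g)$ by \eqref{cyc}.
\end{proof}

\section{The moduli of cyclic covers}\label{covers}

This section is devoted to the stability theorem needed for the lower bound. We fix a group $P$ of prime order $p$. All surfaces are compact and oriented, and all homeomorphisms and actions preserve the orientation.

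\subsection{The groupoids $\cM_h(Q)$}

Let $Q$ be a nonempty closed oriented $1$-manifold with a free action of $P$ which preserves each component. Equivalently, the monodromy of $Q\to Q/P$ is nonzero along every circle.

\begin{defn}
An object of the groupoid $\cM_h(Q)$ is a connected surface $W$ with a free action of $P$ and an equivariant identification $\partial W=Q$, such that $W/P$ has genus $h$. The morphisms are the isotopy classes, relative to the boundary, of equivariant homeomorphisms which are the identity on $Q$.
\end{defn}

Let $S$ be a connected surface of genus $h$ with boundary $Q/P$, and let $\Mod(S)$ be its mapping class group relative to the boundary. Let $\Cov(S)$ be the set of isomorphism classes of $P$-covers of $S$ which extend $Q\to\partial S$. Such a cover is connected and has no nontrivial automorphism relative to $Q$. Therefore $\cM_h(Q)$ is equivalent to the groupoid of the action of $\Mod(S)$ on $\Cov(S)$. It is nonempty exactly when the boundary monodromies have sum zero, a condition which does not involve $h$. We assume from now on that this condition holds.

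The next lemma is a relative form of Nielsen's classification of cyclic actions on surfaces.

\begin{lem}\label{unique}
The groupoid $\cM_h(Q)$ is connected.
\end{lem}
\begin{proof}
Identify $P$ with $\Z/p$. The set $\Cov(S)$ is a torsor under $H^1(S,\partial S;P)\cong H_1(S;P)$. The Dehn twist $T_\gamma$ moves a cover $\xi$ by $\pm\mu_\xi(\gamma)[\gamma]$, where $\mu_\xi(\gamma)\in P$ is the monodromy along $\gamma$ and the sign is universal. The boundary monodromies are nonzero. So the boundary twists move any $\xi$ by an arbitrary element of the span $D$ of the boundary classes.

Let $\gamma$ be nonseparating, and let $\gamma'$ be a curve which bounds a pair of pants together with $\gamma$ and a boundary circle $\delta$. Orient the curves so that $[\gamma']=[\gamma]+[\delta]$. Then $T_{\gamma'}T_\gamma^{-1}$ moves every $\xi$ by $\pm\mu_\xi(\delta)[\gamma]$ modulo $D$, and $\mu_\xi(\delta)$ is a nonzero constant. The classes $[\gamma]$ span $H_1(S;P)/D$, so the action of $\Mod(S)$ is transitive.
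\end{proof}

\subsection{The stabilization in the genus}

Fix a component $Q_1$ of $Q$. A {\em cobordism of genus $r$} will mean an object of $\cM_r(-Q_1\sqcup Q_1)$. Gluing it along $Q_1$ defines a functor $\cM_h(Q)\to\cM_{h+r}(Q)$. By Lemma \ref{unique} any two cobordisms of the same genus are isomorphic, so they define isomorphic functors. We write $H_t(h)=H_t(\cM_h(Q))$. All cobordisms of genus one then induce the same map
\[
s:H_t(h-1)\to H_t(h),
\]
and those of genus $r$ induce $s^r$.

We shall use the complex of tethered chains of Hatcher and Vogtmann. A {\em chain} in $S$ is an ordered pair of simple closed curves meeting transversely in one point. A {\em tether} is an arc which joins its second curve to a fixed interval in the circle $Q_1/P$. The isotopy classes of systems of $j+1$ disjoint tethered chains are the $j$-simplices of a semi-simplicial set $\TCh(S)$, the vertices being ordered by the ends of the tethers. It is proved in \cite{HV} that $\TCh(S)$ is $(h-3)/2$-connected. The group $\Mod(S)$ is transitive on $j$-simplices. If $K_\sigma$ is a regular neighbourhood of the union of $Q_1/P$ and a $j$-simplex $\sigma$, the stabilizer of $\sigma$ is the mapping class group of the complement $S_\sigma$ of $K_\sigma$. This complement has genus $h-j-1$ and as many boundary circles as $S$.

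Stability theorems for surfaces carrying a finite cover were obtained with such complexes by Putman \cite{Put} and by Catanese, L\"onne and Perroni \cite{CLP}, who also label the chains by their monodromy. In our situation the argument is short, thanks to the nontrivial monodromy at the boundary.

\begin{prop}\label{stab}
The map $s:H_t(h-1)\to H_t(h)$ is an isomorphism for $h\geq 3t+3$.
\end{prop}
\begin{proof}
Tensor the augmented chain complex of $\TCh(S)$ with $\Z[\Cov(S)]$ and take the homology of $\Mod(S)$. This gives a spectral sequence with $E^\infty_{j,t}=0$ for $j+t\leq (h-3)/2$. Here $j\geq -1$, and $E^1_{j,t}$ is the $t$-th homology of the groupoid of pairs consisting of an object $W$ of $\cM_h(Q)$ and a $j$-simplex of $\TCh(W/P)$. For $j=-1$ it is $H_t(h)$.

The tether and the orientation of $S$ orient the two curves of a tethered chain. Their monodromies form a {\em label} in the set $A=P\times P$. A cover of $K_\sigma$ extending $Q_1$ is determined by its word of labels $\ell\in A^{j+1}$, and every word occurs. Its inner boundary is isomorphic to $Q_1$, since commutators have trivial monodromy. We choose such an isomorphism for each $\ell$. Cutting out $K_\sigma$ then identifies the above groupoid with a disjoint union, indexed by $\ell$, of copies of $\cM_{h-j-1}(Q)$. Thus
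\[
E^1_{j,t}=H_t(h-j-1)\otimes\Z[A^{j+1}]\qquad(-1\leq j\leq h-1).
\]
Forgetting the $i$-th chain deletes the $i$-th letter of $\ell$, and it glues to $S_\sigma$ the region which lies between the neighbourhoods of the two systems. The cover of this region is a cobordism of genus one, so the gluing induces $s$, whatever the labels and the choices made. Hence $d^1=s\otimes\partial$, where $\partial$ is the alternating sum of the deletions. The augmented complex of words $(\Z[A^{\bullet+1}],\partial)$ is contractible, by prefixing a fixed letter.

We argue by induction on $t$. For $t=0$ the assertion follows from Lemma \ref{unique}. Let $t\geq 1$ and $h\geq 3t+3$. If $t'<t$ and $j\leq t-t'+1$, then
\[
h-j-1\geq 2t+t'+1\geq 3t'+3 .
\]
So the two maps $s$ which occur in the row $t'$ next to the position $j$ are isomorphisms, and $E^2_{j,t'}=0$. Consequently no higher differential reaches the positions $(-1,t)$ and $(0,t)$. None leaves them, and $t\leq (h-3)/2$. It follows that $E^2_{-1,t}=E^2_{0,t}=0$.

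The first equality says that $s$ is surjective. Suppose that $s(z)=0$ and let $a\in A$. By the second equality $z\otimes[a]$ is a boundary, so it is a sum of terms $z'\otimes([a']-[a''])$. Applying the augmentation $\Z[A]\to\Z$ gives $z=0$.
\end{proof}

\section{Determination of the order}

In this section we prove the main theorem. We first state it in a precise form and derive its consequences.

\subsection{The order of the high powers}

\begin{thm}\label{main}
$(i)$ The order $o_\infty(g)$ divides $N(g)$ and has the same prime divisors.

$(ii)$ Suppose that $q_p(g)=p^{v+1}$ with $v\geq1$. Let $pk\in I_p(g)$ be a multiple of $q_p(g)$, and put $h=g-(p-1)k/2$. If $h\geq 6v+5$, then $q_p(g)$ divides $o_\infty(g)$.
\end{thm}

Part $(i)$ is Proposition \ref{upperbound}. Part $(ii)$ is proved in \S\ref{proofmain}.

\begin{cor}\label{density}
The number of genera $g\leq R$ with $o_\infty(g)\neq N(g)$ is $O(R^{3/4})$.
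\end{cor}
\begin{proof}
It is enough to count the exceptions with $R/2<g\leq R$. By Theorem \ref{main}, for such a $g$ there are a prime $p$ and an integer $v\geq 1$ with $q_p(g)=p^{v+1}$ and
\[
g=h+(p-1)k/2,\qquad 0\leq h\leq 6v+4,\qquad p^v\mid k,\qquad 0<k\leq 2R/(p-1).
\]
For given $p$ and $v$ this leaves at most $4(6v+5)R/p^{v+1}$ values of $g$. Moreover $v\leq\log_2(2R)$.

The interval $I_p(g)$ has length $2g/(p-1)$ and contains no multiple of $p^{v+2}$. Hence $p^{v+3}>2g>R$. Now $\sum_{p>y}p^{-v-1}\leq 2y^{-v}$ for $y\geq1$. Taking $y=R^{1/(v+3)}$, we find that a given $v$ accounts for at most $8(6v+5)R^{3/(v+3)}$ exceptions. The term $v=1$ is $O(R^{3/4})$, and the other terms add up to $O(R^{3/5}\log^2R)$.
\end{proof}

\begin{cor}\label{growth}
$(i)$ For every $g$ one has
\[
\prod_{p\leq\sqrt{2g}}p\ \leq\ o_\infty(g)\ \leq\ (4g)^{3\sqrt{2g}+1}.
\]
In particular $\log o_\infty(g)=g^{1/2+o(1)}$.

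$(ii)$ For all $g$ outside a set of density zero and all $n\geq g$, the order of $E^n$ is a proper multiple of the least common multiple of the orders of the finite subgroups of $\Gamma$.
\end{cor}
\begin{proof}
$(i)$ If $p\leq\sqrt{2g}$, the interval $I_p(g)$ is longer than $p$, so $p$ divides $N(g)$ and $o_\infty(g)$. If $p>\sqrt{2g}+1$ divides $N(g)$, then $2g/k\leq p\leq 2g/k+1$ for some integer $k<\sqrt{2g}$, and each $k$ allows at most two primes. So $N(g)$ has at most $3\sqrt{2g}+1$ prime divisors, and $q_p(g)\leq 4g$ for each of them. The last assertion follows from Chebyshev's estimate.

$(ii)$ By \eqref{cyc} and Corollary \ref{density}, it suffices to show that for almost all $g$ the group $\Gamma$ has no cyclic subgroup $H$ of order $q=q_2(g)$. Such an $H$ acts freely on the complement $F$ of the $m$ fixed points of its involution. So $q$ divides $-\chi(F)\in I_2(g)$, whence $\chi(F)=-q$ and $\chi(F/H)=-1$. The monodromies at the punctures of $F/H$ are nonzero and have sum zero, so $F/H$ is a sphere with three punctures. One of the three monodromies generates $H$, hence exactly two do. Thus $m=2+2^i$ for some $i$, and $2g=q-2^i$ by \eqref{RH}. Only $O(\log^2R)$ integers $g\leq R$ are of this form.
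\end{proof}

\begin{example}\label{except}
Some condition on $h$ is needed in Theorem \ref{main} $(ii)$. Let $p\geq5$ be a prime and let $g=1+p(p-1)/2$. The only multiple of $p$ in $I_p(g)$ is $p^2$. So $q_p(g)=p^2$, and every subgroup $P$ of order $p$ has a quotient of genus $h=1$. Over $\cT^P$ the quotients form an $N(P)$-equivariant family of pointed curves of genus one. Its cotangent line is the $p$-th power of the cotangent line of the original family. Since $H^2({\rm SL}_2(\Z))=\Z/12$, one gets $pE=0$ in $H^2(N(P);\Z_{(p)})$. By \eqref{loc}, the $p$-part of $o_\infty(g)$ is $p$ and not $p^2$.
\end{example}

\subsection{Proof of Theorem \ref{main}}\label{proofmain}

We keep the notation of part $(ii)$. Put $q=p^{v+1}$ and $k=p^vk_0$, and let $m=k+2-2h$. Let $C=\Z/q$, let $P\subset C$ be the subgroup of order $p$, and let $\bar C=C/P$, a cyclic group of order $p^v$. The first step produces an action of $C$ with the required behaviour at the boundary, at the cost of increasing the genus.

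\begin{lem}\label{biggenus}
There are an integer $t\geq1$ and a connected surface $W'$ with a free action of $C$ such that:

$(i)$ $\partial W'$ has $m$ components, each of them is preserved by $P$, and at least one is preserved by $C$;

$(ii)$ $W'/P$ has genus $h+tp^v$.
\end{lem}
\begin{proof}
Put $m'=m$ if $p$ is odd and $m'=m-1$ if $p=2$. When $p$ is odd, $k_0\equiv k\equiv m'$ modulo $2$. When $p=2$ we have seen that $k_0=1$, $v\geq 2$ and that $m\geq4$ is even. So in both cases $m'\geq2$ and $m'\equiv k_0$ modulo $2$.

Form a list of $m'$ elements of $C$ with sum zero, as follows. It consists of pairs $(1,-1)$, preceded by the triple $(1,1,-2)$ if $m'$ is odd. Choose $h''\geq0$ and $t\geq1$ with $2h''-2+m'=k_0+2t$. Let $W'$ be a $C$-cover of a surface of genus $h''$ with $m'$ boundary circles, having these boundary monodromies. It is connected, since the list contains a generator.

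A boundary circle whose monodromy is a generator has a connected preimage. The only other case is $p=2$ with monodromy $-2$, where the preimage consists of two circles, each preserved by $P$. This gives $(i)$. Finally
\[
\chi(W'/P)=-p^v(k_0+2t)=2-2(h+tp^v)-m,
\]
which gives $(ii)$.
\end{proof}

Let $Q=\partial W'$, with its action of $C$, and let $Q_1$ be a component preserved by $C$. The group $C$ acts on $Q_1$ by rotations, through a faithful character $\lambda:C\to S^1$. The character $\lambda^p$ descends to a faithful character $\bar\lambda$ of $\bar C$.

For an object $U$ of one of the groupoids $\cM_r(Q)$, consider the $P$-equivariant homeomorphisms of $U$ which act on $Q$ as an element of $C$. Let $G(U)$ be the group of their isotopy classes relative to the boundary. The action on $Q$ defines a homomorphism $\rho:G(U)\to C$ whose kernel is the automorphism group $\Lambda(U)$ of $U$ in $\cM_r(Q)$. It is surjective: changing the identification $\partial U=Q$ by an element of $C$ gives an isomorphic object, by Lemma \ref{unique}. The deck group $P$ is a central subgroup of $G(U)$ which $\rho$ maps isomorphically onto $P\subset C$. So $\bar G(U)=G(U)/P$ is an extension
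\begin{equation}\label{ext}
1\to\Lambda(U)\to\bar G(U)\stackrel{\bar\rho}{\to}\bar C\to1 .
\end{equation}
We denote by $y$ the generator $c_1(\bar\lambda)$ of $H^2(\bar C)$, and also its pullback to $\bar G(U)$.

Now choose an object $W$ of $\cM_h(Q)$, and write $G=G(W)$ and $\bar G=\bar G(W)$. The second step shows that in low degrees $\bar G$ behaves as if \eqref{ext} were split.

\begin{lem}\label{split}
There is a homomorphism of abelian groups $H^{2v}(\bar G)\to\Z/p^v$ which sends $y^v$ to $1$.
\end{lem}
\begin{proof}
Take the cylinder $Q_1\times[0,1]$ with the action of $C$ on the first factor. Form, equivariantly, its connected sum with a torus at each point of $t$ interior orbits. The result $K$ carries an action of $C$. As a $P$-surface it is a cobordism of genus $tp^v$. Put $U=W\cup_{Q_1}K$.

Extend each homeomorphism $f$ of $W$ by the action of $\rho(f)$ on $K$. This defines a homomorphism $\bar G\to\bar G(U)$ over $\bar C$. On the kernels of \eqref{ext} it induces in homology the map $s^{tp^v}$. Since $h\geq 6v+5$, Proposition \ref{stab} shows that this map is an isomorphism in degrees at most $2v+1$. Comparison of the Hochschild--Serre spectral sequences gives an isomorphism
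\[
H^{2v}(\bar G(U))\cong H^{2v}(\bar G)
\]
which preserves $y^v$.

Both $U$ and $W'$ are objects of $\cM_{h+tp^v}(Q)$, so they are isomorphic by Lemma \ref{unique}. Therefore the action of $C$ on $Q$ extends to an action on $U$ which contains the given action of $P$. This action provides a section $\bar C\to\bar G(U)$ of $\bar\rho$. Restriction along the section maps $y^v$ to a generator of $H^{2v}(\bar C)\cong\Z/p^v$.
\end{proof}

We have $\chi(W)=-pk=2-2g-m$. So capping the $m$ boundary circles of $W$ with discs gives a closed surface of genus $g$. We mark the centre of the disc bounded by $Q_1$. Extending homeomorphisms radially over the discs, we obtain a homomorphism $G\to\Gamma$. In the associated surface bundle over $BG$, a neighbourhood of the section is the flat disc bundle with holonomy $\lambda\rho$. Thus $E$ pulls back to $\pm u$, where $u=c_1(\lambda\rho)\in H^2(G)$. The theorem is now a consequence of the following lemma.

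\begin{lem}
If $a\,u^n=0$ in $H^{2n}(G)$ for some $a\in\Z$ and $n\geq 1$, then $p^{v+1}$ divides $a$.
\end{lem}
\begin{proof}
We may assume that $n>v$. The map $f\mapsto(\bar f,\lambda\rho(f))$ identifies $G$ with the kernel of the surjective homomorphism
\[
\bar G\times S^1\to S^1,\qquad(\bar f,z)\mapsto z^p\,\bar\lambda\bar\rho(\bar f)^{-1}.
\]
So $BG$ is a circle bundle over $B\bar G\times BS^1$. The cohomology of the base is $H^*(\bar G)[u]$, where the polynomial generator pulls back to the class $u$ of $G$, and the Euler class of the bundle is $\pm(pu-y)$. By the Gysin sequence there are classes $a_j\in H^{2j}(\bar G)$ such that
\[
a\,u^n=(pu-y)\sum_{j=0}^{n-1}a_j\,u^{n-1-j}\qquad\text{in }H^*(\bar G)[u].
\]
Comparing coefficients gives $a=pa_0$ and $pa_j=ya_{j-1}$ for $1\leq j\leq n-1$. Hence $p^va_v=a_0y^v$. Applying the homomorphism of Lemma \ref{split}, we find that $p^v$ divides $a_0$.
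\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The threshold}\label{threshold}

In this section we bound the order of $E^g$ from above. We then compare the result with \cite{JJR2}.

\subsection{The annihilator of $\psi^g$}

Let $\ell$ be the least common multiple of $1,\dots,g+1$, and put
\[
M(g)=3g\,\ell^{\,g}\left(\frac{(3g-1)!}{(2g-1)!}\right)^{2}.
\]

\begin{thm}\label{annih}
$(i)$ Let $B$ be an integral complex variety, and let $\pi:X\to B$ be a smooth proper family of curves of genus $g$ with a section $x$. Let $L$ be the cotangent line along $x$ and let $\psi=c_1(L)$. Then $M(g)\,\psi^g\cap[B]=0$ in the integral Chow group of $B$.

$(ii)$ One has $M(g)E^g=0$ in $H^{2g}(\Gamma)$.
\end{thm}

The idea of the proof is Looijenga's \cite{Loo}: one filters the functions with a single pole by their number of zeros, and one trivializes a power of $L$ by means of the critical values. We arrange it so that every denominator remains visible.

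The sheaf $V=\pi_*\cO_X((2g-1)x)$ is locally free of rank $g$ and its formation commutes with base change. Let $\varpi:\PP\to B$ be the bundle of lines in $V$. A point of $\PP$ is a pair $(b,[f])$, where $f$ is a nonzero function on $X_b$ with no pole outside $x$. The constant functions form a section $c:B\to\PP$.

For $0\leq s\leq g$, let $Z_s$ be the set of points for which $f$ is nonconstant, has a pole of order at most $g+1$, and has at most $s$ distinct zeros. It is closed in $\PP\smallsetminus c(B)$, and $Z_0$ is empty. Let $A_s\subset{\rm CH}_*(B)$ be the subgroup generated by the classes $\varpi_*[\bar Y]$, where $Y$ is a closed subvariety of $Z_s$ and the bar denotes closure in $\PP$. Finally, let $B_s\subset B$ be the closed set where $h^0(X_b,\cO(sx))\geq2$. By the Riemann--Roch theorem, $B_{g+1}=B$.

\begin{lem}\label{three}
$(i)$ If $1\leq s\leq g+1$ and $Y\subset B_s$ is a closed subvariety, then $(2g-1+s)[Y]\in A_{s-1}$.

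$(ii)$ For $1\leq s\leq g$ one has $\bar Z_s\cap c(B)\subset c(B_s)$.

$(iii)$ For $1\leq s\leq g$ one has $\ell\,(2g-1+s)^2\,\psi\cap A_s\subset A_{s-1}$.
\end{lem}
\begin{proof}
$(i)$ Let $K$ be the function field of $Y$. On the curve $X_K$ there is a nonconstant function $f$, defined over $K$, whose only pole is $x$ and has order $e\leq s$. If $e<s$, then $[f]$ defines a subvariety of $Z_{s-1}$ which maps birationally to $Y$, and so $[Y]\in A_{s-1}$.

Suppose that $e=s$. The differential $df$ has $2g-1+s$ zeros counted with multiplicity. The critical values of $f$ are therefore the roots of a polynomial of degree $2g-1+s$ over $K$. Write it as $\prod\phi_i^{n_i}$ with the $\phi_i$ irreducible. If $w_i$ is a root of $\phi_i$, then $f-w_i$ has at most $s-1$ distinct zeros. So $[f-w_i]$ defines a subvariety $Y_i$ of $Z_{s-1}$ of degree $\deg\phi_i$ over $Y$. Thus $(2g-1+s)[Y]=\sum n_i\,\varpi_*[\bar Y_i]$.

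$(ii)$ Let $(b_i,[f_i])$ be a sequence in $Z_s$ which converges to $c(b)$ in the complex topology. We may scale the $f_i$ so that they tend to $1$ uniformly away from $x$. We may also assume that each of them has exactly $s'\leq s$ distinct zeros $z_{i,1},\dots,z_{i,s'}$. These zeros tend to $x$. The form $df_i/f_i$ is a nonzero element of
\[
H^0\big(X_{b_i},\,\omega(x+z_{i,1}+\dots+z_{i,s'})\big).
\]
These spaces are the fibres of a vector bundle over the $s'$-fold fibre product of $X$, since the corresponding groups $H^1$ vanish. After rescaling and passing to a subsequence, the forms therefore converge to a nonzero $\eta\in H^0(X_b,\omega((s'+1)x))$.

Outside a small neighbourhood of $x$ the function $\log f_i$ is single-valued for large $i$. So all the periods of $\eta$ vanish. A primitive of $\eta$ is a nonconstant function whose only pole is $x$, of order at most $s'$. Hence $b\in B_s$.

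$(iii)$ Let $Y\subset Z_s$ be a closed subvariety. If $Y\subset Z_{s-1}$ there is nothing to prove, by the projection formula and because $\psi\cap A_{s-1}\subset A_{s-1}$; this last inclusion is a part of the statement which we check at the end. Otherwise put $Y^\circ=Y\smallsetminus Z_{s-1}$, and let $d\leq g+1$ be the order of the pole at the generic point of $Y$. The order is equal to $d$ on all of $Y^\circ$. Indeed, it can only drop when a zero runs into $x$, and then the number of distinct zeros drops too.

Over $Y^\circ$ the tautological function $f$ takes its values in $\cO_\PP(1)$. Its leading coefficient at $x$ is a nowhere vanishing section of $L^{-d}\otimes\cO_\PP(1)$. The zero scheme of $df$ is finite and flat of degree $2g-1+d$ over $Y^\circ$. The $j$-th elementary symmetric function $\sigma_j$ of the critical values is a section of $\cO_\PP(j)$. At each point of $Y^\circ$ exactly $d-s$ of the critical values are zero, counted with multiplicity. So $\sigma_r$ vanishes nowhere, where $r=2g-1+s$. It follows that $L^{dr}$ is trivial on $Y^\circ$.

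The class $dr\,\psi\cap[\bar Y]$ is thus represented by a cycle supported on $\bar Y\smallsetminus Y^\circ$. By $(ii)$, each component of this cycle is either the closure of a subvariety of $Z_{s-1}$ or contained in $c(B_s)$. Push the cycle forward to $B$ and apply $(i)$ to the components of the second kind. This gives $dr^2\,\psi\cap\varpi_*[\bar Y]\in A_{s-1}$, and $d$ divides $\ell$.

It remains to check the inclusion $\psi\cap A_j\subset A_j$ for $0\leq j\leq g$. It is trivial for $j=0$. For a closed subvariety $Y\subset Z_j$, the class $\psi\cap[\bar Y]$ is represented by a cycle on $\bar Y$. By $(ii)$, the components of this cycle are closures of subvarieties of $Z_j$ or are of the form $c(Y')$ with $Y'\subset B_j$. In the second case there is a nonconstant function over the function field of $Y'$ whose only pole is $x$, of order at most $j$. It defines a subvariety of $Z_j$ which maps birationally to $Y'$, so that $[Y']\in A_j$.
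\end{proof}

\begin{proof}[Proof of Theorem \ref{annih}]
$(i)$ Since $B=B_{g+1}$, Lemma \ref{three} $(i)$ gives $3g\,[B]\in A_g$. Now apply Lemma \ref{three} $(iii)$ for $s=g,g-1,\dots,1$, and recall that $A_0=0$.

$(ii)$ We use the approximation of a quotient stack by varieties \cite{EG}. The moduli stack of pointed curves is the quotient of a smooth connected quasi-projective variety $U$, the moduli space with symplectic level $3$ structure, by the finite group $H={\rm Sp}(2g,\Z/3)$. Choose a representation of $H$ with an invariant open subset $O$ on which the action is free and whose complement has codimension greater than $g+1$. The smooth variety $B=(U\times O)/H$ carries a family of pointed curves, and $H^{2g}(\Gamma)\to H^{2g}(B)$ is an isomorphism which takes $E^g$ to $\pm\psi^g$. Apply the cycle class map to $(i)$.
\end{proof}

\subsection{Relation with the lower bound of Jekel and Jim\'enez Rolland}

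Together with Proposition \ref{periodic}, Theorem \ref{annih} places every order between two explicit or nearly explicit integers:
\[
o_\infty(g)\ \big|\ o(g,n)\ \big|\ M(g)\qquad\text{for all}\ n\geq g .
\]

\begin{cor}\label{noprime}
Let $n\geq g$. No prime $p$ with $3g/2<p<2g$ or $p>3g$ divides $o(g,n)$. In particular, if $g\geq3$ and $2g-1$ is prime, then $2g-1$ does not divide the order of $E^g$.
\end{cor}
\begin{proof}
A prime divisor of $M(g)$ is at most $g+1$ or divides an integer of the interval $[2g,3g]$. A prime $p$ as in the statement is greater than $g+1$ and has no multiple in that interval. For $g\geq3$ one has $2g-1>3g/2$.
\end{proof}

The main theorem of \cite{JJR2} asserts that the order of $E^g$ is a multiple of $4g(2g+1)(2g-1)$. The factors $4g$ and $2g+1$ come from periodic mapping classes, and they divide $N(g)$. The factor $2g-1$ is obtained there by a different method. Corollary \ref{noprime} shows that it is absent for infinitely many $g$, the first case being $g=3$, where the order of $E^3$ is prime to $5$. Whether $o(g,g)$ is always equal to $o_\infty(g)$ remains open.

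\end{document}
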